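\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\co}{\mathrm{co}}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of cubic Siegel rigidity]{A short proof of rigidity for bounded type cubic Siegel polynomials}
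\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yang and Zhang on the combinatorial rigidity of non-renormalizable cubic Siegel polynomials of bounded type. Unless the free critical point is captured by the tree of preimages of the Siegel disk, we construct no conjugacy. We show instead that a parameter ray selected by the combinatorics lands at the given map. The argument takes place in an arbitrarily small parameter disk. It needs no a priori bounds for a critical nest, no area estimate for Julia sets, and no global parapuzzle.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is \emph{combinatorially rigid} if the combinatorial pattern of its critical orbits determines it up to conformal conjugacy. Yoccoz proved this for non-renormalizable quadratic polynomials without indifferent cycles \cite{Hu}. This paper concerns a family in which every map has an irrationally indifferent fixed point.

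Fix an irrational number $\theta$ of bounded type, and put $\lambda=e^{2\pi i\theta}$. Every cubic polynomial with a fixed point of multiplier $\lambda$ is conformally conjugate to
\[
f_b(z)=\lambda z\Big(1-\frac12\Big(b+\frac1b\Big)z+\frac13z^2\Big)
\quad\text{for some } b\in\C^*.
\]
The critical points of $f_b$ are $b$ and $1/b$, and $0$ is the center of a Siegel disk $D_b$. Zakeri \cite{Za} showed that the parameters with both critical points on $\partial D_b$ form a Jordan curve around $0$. Let $\cU$ be its exterior. Since $f_b=f_{1/b}$, we always take $b\in\overline{\cU}$. Then $1/b\in\partial D_b$, and $b$ is the \emph{free} critical point.

Let $\cC$ be the set of $b\in\C^*$ for which the filled Julia set $K(f_b)$ is connected. Let $\cK$ be the closure of the set of $b$ for which no iterate of $f_b$ has a quadratic-like restriction with connected Julia set. The Rigidity Theorem of Yang and Zhang \cite{YZ} states that $f_b$ is combinatorially rigid for $b\in\partial\cK$. Their equivalence relation is defined for maps in $\partial\cC$ that are \emph{captured} or \emph{non-separable}. We set up these notions in \S\ref{sec:cubic} and \S\ref{sec:rays}, and prove the following.

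\begin{thm}[Rigidity Theorem]\label{thm:main}
Let $b,b'\in\partial\cC$. If $f_b$ and $f_{b'}$ are combinatorially equivalent (Definitions \ref{def:eq1} and \ref{def:eq2}), then they are conformally conjugate.
\end{thm}

Every pair that is equivalent in the sense of \cite{YZ} is equivalent in our sense (Remark \ref{rem:compare}), so Theorem \ref{thm:main} contains their Rigidity Theorem. As in \cite{YZ}, no equivalence is defined for separable maps, such as the parabolic maps in $\partial\cK$. We do not reprove the topological model of $\cK$ that is derived there from rigidity.

The combinatorics of a map that is neither captured nor separable singles out an angle $s(b)$. For these maps we obtain rigidity from a landing theorem.

\begin{thm}\label{thm:landing}
If $b\in\partial\cC$ is neither captured nor separable, then the parameter ray of angle $s(b)$ lands at $b$.
\end{thm}

\subsection{History and strategy of the proof}
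Yang and Zhang build a quasiconformal conjugacy, following Avila, Kahn, Lyubich and Shen \cite{AKLS}. Their recurrent case uses the Kahn--Lyubich a priori bounds \cite{KL}, and their non-recurrent case uses the quasiconformality criterion of \cite{KSS}. Both cases need a zero-area theorem, which they derive from Yang's quantitative bounds for puzzle disks \cite{Y}. Drach and Yang \cite{DY} extended the result to all degrees by reducing it to the rigidity of complex box mappings.

We go back to Yoccoz's scheme, in which a holomorphic motion carries a divergent sequence of annuli to the parameter plane. This form of it is due to Shishikura \cite{Ro1}, and Roesch \cite{Ro2} applied it to slices with a superattracting fixed point. In the Siegel family it meets two obstacles. It starts from a global parapuzzle, which is laborious to construct. It also provides no annuli for an orbit that accumulates only on the Siegel boundary. Two observations remove these obstacles.

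First, in the recurrent case no parapuzzle is needed. We lift the level curves of Yoccoz's annuli to a small parameter disk. The B\"ottcher parametrization of the escape locus is injective, so a lift that does not close up turns at most twice. A length--area estimate then forces some lift to close up inside the disk.

Second, in the non-recurrent case the relevant pullbacks persist on a fixed parameter disk. This disk contains escaping parameters, at which the dynamics near the Siegel disk is that of a quadratic polynomial. There the pullbacks shrink by Petersen's theorem, and Harnack's inequality spreads this to the whole disk. The idea of carrying the quadratic Julia set through this family by holomorphic motions goes back to Buff and Henriksen \cite{BuH}.

The other ingredients are classical and are credited where they occur. About Siegel disks we quote results of Petersen, Zakeri and Yang, all of which are also inputs to \cite{YZ}. Yang's Theorem \ref{thm:yang} is deep, and rests on the Kahn--Lyubich Covering Lemma. We use only its qualitative statement, once, to find a single compactly nested pair of puzzle pieces.

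\subsection{Outline of the paper}
In \S\ref{sec:quad} and \S\ref{sec:cubic} we collect the background and treat captured maps. We construct the puzzle in \S\ref{sec:rays} and its local holomorphic motion in \S\ref{sec:par}. The annuli of Yoccoz are found in \S\ref{sec:tools}. The two observations above are carried out in \S\ref{sec:general}, which proves Theorem \ref{thm:landing}. Theorem \ref{thm:main} follows in \S\ref{sec:end}.

\section{The Quadratic Siegel Polynomial}\label{sec:quad}

Let $q(z)=\lambda z(1-z/2)$, with Siegel disk $D$. By Douady, Ghys, Herman and Shishikura, $\partial D$ is a quasicircle through the critical point $1$. The components of the sets $q^{-n}(D)$ are called \emph{bubbles}, and the iterated preimages of $1$ are called \emph{joints}. The full continuum $T_n=q^{-n}(\overline D)$ is a finite tree of closed bubbles that touch at joints. The \emph{fixed bubble ray} is the chain $B_0=D,B_1,B_2,\dots$, where $B_{k+1}\ne B_k$ is the component of $q^{-1}(B_k)$ that touches $B_k$.

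\begin{thm}[Petersen \cite{Pe}]\label{thm:petersen}
The Julia set $J(q)$ is locally connected.
\end{thm}

Thus every point of $J(q)$ is the landing point of an external ray. The bubbles $B_k$ converge to the fixed point $\beta_q$, where only the ray of angle $0$ lands. The \emph{spine} is the preimage of $\{\beta_q\}\cup\bigcup_k\overline{B_k}$. It is a chain of bubbles joining the two preimages of $\beta_q$. The spine and the rays of angles $0$ and $1/2$ cut the plane into two sides. Let $J_0$ and $J_1$ be the intersections of $J(q)$ with the closures of the sides that contain the angles $(0,1/2)$ and $(1/2,1)$, respectively.

\begin{cor}\label{cor:countable}
For any binary sequence $(i_k)$, only countably many points $z$ satisfy $q^k(z)\in J_{i_k}$ for all $k\ge0$.
\end{cor}

\begin{proof}
The set $J_0\cap J_1$ consists of the joints between consecutive bubbles of the spine and its two ends, so it is countable. If the orbit of $z$ avoids this set, then an external angle of $z$ has binary digits $(i_k)$, and this determines $z$.
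\end{proof}

\section{The Cubic Siegel Polynomials}\label{sec:cubic}

Write $v_b=f_b(b)$ for the free critical value, and $\co_b=(3-b^2)/(2b)$ for its other preimage. Let $g_b$ be the Green function of $K(f_b)$, whose values we call \emph{potentials}. Let $\phi_b^\infty$ be the B\"ottcher coordinate, normalized by $\phi_b^\infty(z)\sim\sqrt{\lambda/3}\,z$ for one fixed square root. The external ray of angle $t$ is $R_t(f_b)$. It is \emph{unbroken} if it descends to potential $0$ without meeting a precritical point.

A parameter $b\in\cU\setminus\cC$ is called \emph{escaping}. For such $b$, the point $\co_b$ lies on an external ray, and we put $\Phi(b)=\phi^\infty_b(\co_b)$. For every $b\in\overline\cU$, let $\varphi_b:\overline D\to\overline{D_b}$ be the conjugacy between $q$ and $f_b$ that is conformal on $D$ and sends $1$ to $1/b$. It exists by the first part of the next theorem.

\begin{thm}[Zakeri \cite{Za}; for (iv) see also \cite{BuH}]\label{thm:zakeri}\leavevmode
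\begin{enumerate}
\item[(i)] For $b\in\overline\cU$, the boundary $\partial D_b$ is a quasicircle through $1/b$.
\item[(ii)] The maps $\varphi_b$ define a holomorphic motion of $\overline{D_b}$ over $\cU$.
\item[(iii)] Quasiconformally conjugate maps in $\partial\cC$ are conformally conjugate.
\item[(iv)] The map $\Phi:\cU\setminus\cC\to\C\setminus\overline\D$ is a conformal isomorphism.
\end{enumerate}
\end{thm}

The \emph{parameter ray} of angle $s$ is $\cR_s=\Phi^{-1}\{e^{r+2\pi is}:r>0\}$.

\subsection{Dynamical bubble rays}
Let $b\in\cC$. Since $D$ and $D_b$ are quasidisks, $\varphi_b$ extends to a quasiconformal homeomorphism of $\C$. Suppose inductively that $\varphi_b$ is defined on $T_n$, conjugates $q$ to $f_b$ there, and has such an extension. If $v_b\notin\varphi_b(T_n)$, take a Jordan domain $U\supset T_n$ with $v_b\notin\varphi_b(U)$. Then $q^{-1}(U)$ and the component of $f_b^{-1}(\varphi_b(U))$ containing $1/b$ are double covers, each with one branch point. One of the two lifts of the extension agrees with $\varphi_b$ on $T_n$. This defines $\varphi_b$ on $T_{n+1}$, and it again extends quasiconformally to $\C$ by \cite[Thm.~II.8.1]{LV}.

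We call $f_b$ \emph{captured} if this process stops, so that $v_b=\varphi_b(x)$ with $x\in T_n$. Its \emph{address} is the following preimage of $x$ under $q$. If $x=q(1)$, the address is $1$. Otherwise let $\gamma\subset T_n$ be an arc from $q(1)$ to $x$, chosen once and for all for each $x$. The arc $\gamma$ has two $q$-lifts starting at $1$, and exactly one of them begins inside $\overline D$. The arc $\varphi_b(\gamma)$ has two $f_b$-lifts starting at $1/b$, and exactly one of them begins inside $\overline{D_b}$. Pair the lifts accordingly. One $f_b$-lift ends at $b$ and the other at $\co_b$. The address is the endpoint of the $q$-lift paired with the latter. It is the point denoted $\psi_b(co_b)$ in \cite{YZ}.

\begin{defn}\label{def:eq1}
Two captured maps are \emph{combinatorially equivalent} if they have the same address.
\end{defn}

\subsection{Combinatorial rigidity: special case}
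As in \cite[\S3.2]{YZ}, this case follows from the pullback argument of Sullivan and Thurston.

\begin{prop}\label{prop:captured}
Two captured maps $f=f_b$ and $\tilde f=f_{\tilde b}$ in $\partial\cC$ with the same address are conformally conjugate.
\end{prop}

\begin{proof}
If $x=q(1)$, then the two critical values of each map coincide, so $b,\tilde b\in\{\pm1\}$ and we are done. Otherwise put $Y=\varphi_b(T_n)$ and $\eta=\varphi_{\tilde b}\circ\varphi_b^{-1}|_Y$. The full continuum $Y$ is forward invariant and contains both critical values of $f$.

Let $H$ be a quasiconformal extension of $\eta$ to $\C$. A connected three-sheeted cover of $\C$ with two given simple branch values is unique up to a unique isomorphism. So there is a unique lift $H'$ with $\tilde f\circ H'=H\circ f$. It sends $1/b$ to $1/\tilde b$ and $\co_b$ to $\co_{\tilde b}$. Since the addresses agree, it sends the lift of $\varphi_b(\gamma)$ that begins in $\overline{D_b}$ to the lift of $\varphi_{\tilde b}(\gamma)$ that begins in $\overline{D_{\tilde b}}$. Hence $H'=\eta$ on $Y$ near $1/b$. By uniqueness of lifts, $H'=\eta$ on all of $Y$. (The other critical point can lie in $Y$ only if $n=0$, and then it does not disconnect $Y$.)

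Start with an extension $H_0$ that is conformal near $\infty$, and put $H_{k+1}=H_k'$. These maps are uniformly quasiconformal. By the Alexander trick, $H_1$ is isotopic to $H_0$ relative to $Y$. Lifting the isotopy gives $H_{k+1}=H_k$ on $f^{-k}(Y)$. Since $f$ is captured, every bounded Fatou component is a preimage of $D_b$, so the sets $f^{-k}(Y)$ have dense union in $K(f)$. A subsequential limit $H$ therefore satisfies $\tilde f\circ H=H\circ f$ on $K(f)$. It is conformal on $\C\setminus K(f)$. By Rad\'o's theorem, $\tilde f\circ H-H\circ f$ is entire, and hence zero. Now apply Theorem \ref{thm:zakeri}(iii).
\end{proof}

\section{Dynamical External Rays}\label{sec:rays}

Let $f=f_b$ with $b\in\cC$ be a map that is not captured. Then $b\in\cU$, and $\varphi_b$ is defined on every $T_n$. The bubbles $\varphi_b(B_k)$ converge to a repelling or parabolic fixed point $\beta$ \cite[Prop.~4.2]{Y}. Some periodic external ray lands at $\beta$ \cite[\S18]{Mi1}. Every such ray is fixed, because $f$ fixes the bubble ray and preserves the cyclic order at $\beta$. The conjugacy $z\mapsto-z$ between $f_b$ and $f_{-b}$ exchanges the two fixed angles. So we may choose the sign of $b$ such that $R_0$ lands at $\beta$, and we always do so. Put
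\[
\Gamma_0=R_0\cup\{\beta\}\cup\bigcup_{k\ge0}\varphi_b(\overline{B_k}).
\]
This closed, forward invariant set contains the critical value $f(1/b)$.

Suppose that $\Gamma_n$ is defined, that it consists of a full continuum with $2^n$ rays landing on it, and that $v_b\notin\Gamma_n$. Then $\Gamma_n$ has a simply connected neighborhood that misses $v_b$. Hence
\[
f^{-1}(\Gamma_n)=\Gamma_{n+1}\sqcup\Gamma_n',
\]
where $\Gamma_{n+1}\supset\Gamma_n$ is a double cover branched at $1/b$, and $\Gamma_n'$ is a homeomorphic copy of $\Gamma_n$.

The set $\Gamma_n$ consists of closed bubbles in the image of $\varphi_b$, of rays, and of their landing points. So if the construction stops, then $v_b$ is one of these landing points, and we call $f$ \emph{Misiurewicz}. In that case both critical points lie in the Julia set, so $\beta$ is repelling. The orbit of $\co_b$ ends at $\beta$ and contains no critical point. Hence exactly one iterated preimage of $R_0$ lands at $\co_b$, and we let $s(b)$ be its angle.

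Assume now that all the $\Gamma_n$ exist. The $2^n$ components of $\C\setminus\Gamma_n$ are the \emph{sectors} of depth $n$. Number the rays of $\Gamma_n$ counterclockwise from $0$ to $2^n-1$, starting with $R_0$. The sector that follows the $j$th ray is denoted $S_w$, where the word $w$ is the $n$-digit binary expansion of $j$. We call this ray the \emph{first ray} of $S_w$.

The connected set $\Gamma_n'$ lies in one sector of depth $n+1$, called the \emph{critical sector}. Its $2^n$ rays are thus consecutive among the $3\cdot2^n$ rays of $f^{-1}(\Gamma_n)$. So $f$ maps the $j$th ray of $\Gamma_{n+1}$ to the ray of $\Gamma_n$ numbered $j$ modulo $2^n$. It follows that $S_{wi}\subset S_w$ for $i\in\{0,1\}$. A non-critical sector is a component of $\C\setminus f^{-1}(\Gamma_n)$ lying between two consecutive rays, so
\begin{equation}\label{eq:markov}
f:S_{iw}\to S_w\ \text{ is a conformal isomorphism if $S_{iw}$ is not critical.}
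\end{equation}
In particular, the critical sector contains $b$. The labels of the critical sectors are the prefixes of a binary sequence $\omega=\omega_1\omega_2\cdots$, the \emph{itinerary} of $b$. We call $f$ \emph{separable} if $\omega$ is periodic, meaning that it is fixed by some positive power of the shift.

Put $Y_0=\Gamma_0\cup\{g_b\ge1\}$, $Y_n=f^{-n}(Y_0)$ and $W=\C\setminus Y_0$. The components of $\C\setminus Y_n$ are the \emph{puzzle pieces} of depth $n$. They are simply connected, and any two are nested or disjoint. A sector $S_w$ may contain several pieces of its own depth. Let $P(w)$ be the one that adjoins its first ray. Then $f(P(iw))=P(w)$.

\begin{lem}\label{lem:orbit}
If $\omega$ is not periodic, then for all $k\ge0$ and $n\ge1$,
\[
f^k(b)\in P(\omega_{k+1}\cdots\omega_{k+n})
\quad\text{and}\quad
\co_b\in P(\bar\omega_1\omega_2\cdots\omega_n),
\]
where $\bar\omega_1=1-\omega_1$.
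\end{lem}

\begin{proof}
We first locate these points in sectors. Let $v_b\in S_w$. Since $v_b$ has only one simple preimage, \eqref{eq:markov} shows that one of $S_{0w},S_{1w}$ is critical and the other contains $\co_b$. So $v_b$ has itinerary $\omega_2\omega_3\cdots$, and $\co_b$ has itinerary $\bar\omega_1\omega_2\cdots$. Suppose that $f^k(b)$ has itinerary $\omega_{k+1}\omega_{k+2}\cdots$, with $k\ge1$. This differs from $\omega$, so the deep sectors containing $f^k(b)$ are not critical. By \eqref{eq:markov}, $f^{k+1}(b)$ has the shifted itinerary.

We pass to pieces by induction on $n$, starting from $f^k(b)\in W$. It is enough to check that $P(iw)$ is the only component of $f^{-1}(P(w))$ in $S_{iw}$. If $S_{iw}$ is not critical, this follows from \eqref{eq:markov}. If it is critical, then $v_b\in P(w)$ by induction, so $f^{-1}(P(w))$ has only the two components $P(0w)$ and $P(1w)$.
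\end{proof}

When $\omega$ is not periodic, let $P_n$ and $C_n$ be the pieces of depth $n$ that contain $b$ and $\co_b$. Let $s_n\in[0,1)$ be the angle of the first ray of the sector of depth $n$ containing $\co_b$. The sequence $s_n$ is non-decreasing, and we put $s(b)=\lim s_n$.

\begin{thm}[{Yang \cite[Cor.~8.10]{Y}; see also \cite[\S2.1]{DY}}]\label{thm:yang}
Consider a polynomial with connected Julia set and a fixed Siegel disk of bounded type. Form the puzzle generated by the closed fixed bubble rays, the external rays that land at their endpoints, and an equipotential. In any infinite nest of pieces whose boundaries all meet the Siegel boundary, the closures intersect in a single point.
\end{thm}

\begin{lem}\label{lem:compact}
If $\omega$ is not periodic, then $\beta$ is repelling, and $P_L\Subset W$ for some $L$.
\end{lem}

\begin{proof}
Near $\beta$, the set $\Gamma_n$ coincides with $\Gamma_0$. So $\beta$ lies on the boundary of the sectors $S_{0\cdots0}$ and $S_{1\cdots1}$ only. As $\omega$ is not constant, $b$ lies in no connected set that misses every $\Gamma_n$ and accumulates at $\beta$. If $\beta$ were parabolic, an immediate basin would be such a set. If $R_{1/2}$ landed at $\beta$, the two fixed rays would bound such a set: the side not containing $D_b$ has angular width $1/2>1/3$, so it contains a critical point. Thus $\beta$ is repelling, and our puzzle is the one in Theorem \ref{thm:yang}.

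Suppose that every $\overline{P_n}$ meets $Y_0$. Then some point $z\in\Gamma_0\cap K(f)$ lies in every $\overline{P_n}$. By the first paragraph $z\ne\beta$, so $f^k(z)\in\partial D_b$ for some $k$. Theorem \ref{thm:yang}, applied to the pieces containing $f^k(b)$, gives $f^k(b)=f^k(z)\in\Gamma_0$. This contradicts Lemma \ref{lem:orbit}.
\end{proof}

\begin{defn}\label{def:eq2}
Let $f_b$ and $f_{b'}$ be neither captured nor separable. They are \emph{combinatorially equivalent} if $s(b)=s(b')$, for some choice of signs normalized as above.
\end{defn}

\begin{rem}\label{rem:compare}
For captured maps, Definition \ref{def:eq1} is the one in \cite[\S3.2]{YZ}. For the other maps, \cite[\S7]{YZ} asks that the marked puzzle graphs of every depth be isomorphic, compatibly with the dynamics. Such isomorphisms preserve the angles of the rays. They also preserve which rays belong to $\Gamma_n$ and which to $\Gamma_n'$. In the Misiurewicz case they preserve the pair of rays of angles $s(b)\pm1/3$, which meet at $b$. Hence they preserve $s(b)$.

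The maps in \cite[\S7]{YZ} are also assumed non-separable, in the sense that the angular widths of the wakes along each periodic bubble ray tend to zero. This excludes a periodic itinerary. Otherwise every wake along the periodic bubble ray with that itinerary would contain a critical sector, and a critical sector has width greater than $1/3$.
\end{rem}

\section{Cubic Siegel Parameter Space}\label{sec:par}

We need only local facts about the parameter plane. The first is the argument that Douady and Hubbard \cite{DH1} used at Misiurewicz points.

\begin{lem}\label{lem:hurwitz}
Let $b_0\in\cU\cap\partial\cC$. Suppose that $R_s(f_b)$ is unbroken for all $b$ near $b_0$, and let $z_r(b)$ be its point of potential $r$. Suppose that $z_r\to z$ uniformly near $b_0$ as $r\to0$, and that $z(b_0)=\co_{b_0}$. Then $\cR_s$ lands at $b_0$.
\end{lem}

\begin{proof}
The functions $z_r$ and $z$ are holomorphic, and $z(b)\in K(f_b)$. So $\co_b-z(b)$ does not vanish at escaping parameters, and its zero at $b_0$ is isolated. By Hurwitz's theorem, for all small $r$ the equation $\co_b=z_r(b)$ has a solution $b_r$, with $b_r\to b_0$. Then $\Phi(b_r)=e^{r+2\pi is}$.
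\end{proof}

The second fact is also due to Douady and Hubbard \cite[Ch.~IV]{DH2}.

\begin{lem}\label{lem:qr}
Let $h_b$ be a holomorphic motion of $\C$ over a disk $\cN$, with every $h_b$ $K$-quasiconformal. Let $F:\cN\to\C$ be holomorphic. Then $X(b)=h_b^{-1}(F(b))$ is constant or $K$-quasiregular.
\end{lem}

\begin{proof}
If the motion is smooth, apply $\partial/\partial\bar b$ to $h_b(X(b))=F(b)$. This gives $\partial_zh_b\cdot X_{\bar b}+\partial_{\bar z}h_b\cdot\overline{X_b}=0$, which is the required bound. In general, mollify the Beltrami coefficient of $h_b$ in $z$. It stays holomorphic in $b$, and its norm does not increase. The resulting smooth motions converge to $h_b$. A locally uniform limit of $K$-quasiregular maps is constant or $K$-quasiregular.
\end{proof}

\begin{lem}\label{lem:motion}
Suppose that $b_0\in\cC$ has a non-periodic itinerary, and let $Y_n$ be its puzzle sets.
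\begin{enumerate}
\item[(i)] Over some disk around $b_0$, the set $Y_0$ has a holomorphic motion $Y_0^b$ that commutes with the dynamics and preserves the B\"ottcher coordinate.
\item[(ii)] Let $\cO\ni b_0$ be a simply connected subdomain of this disk on which $f_b^n(b)\notin Y_0^b$. Over $\cO$, the motion extends uniquely to a motion of $Y_n$ onto $f_b^{-n}(Y_0^b)$ that commutes with the dynamics. It preserves the B\"ottcher coordinate at potentials $\ge3^{-n}$. The points $b$ and $\co_b$ stay in the moved pieces $P_n^b$ and $C_n^b$, and \eqref{eq:markov} persists up to depth $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The closed Siegel disk moves by Theorem \ref{thm:zakeri}(ii), and the region $\{g_b\ge1\}$ moves by the B\"ottcher coordinate. Since $v_{b_0}\notin\Gamma_0$, pulling back moves any finite number of bubbles of $\Gamma_0$, and any compact segment of $R_0$, over a small disk. The remaining bubbles and the tail of $R_0$ are obtained by iterating the contracting inverse branch at the repelling point $\beta$.

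(ii) The set $Y_0^b$ is forward invariant, so $v_b\notin f_b^{-j}(Y_0^b)$ for $j<n$. The other critical value follows the motion. As $\cO$ is simply connected, the motion lifts successively to $Y_1,\dots,Y_n$. Since $g_b(b)<3^{-n}$, the B\"ottcher motion is defined at potentials $\ge3^{-n}$, and it agrees with the lift by uniqueness. Finally, $b$ and $\co_b$ never meet the moving set, so they cannot change pieces. In particular the non-critical sectors stay free of critical points.
\end{proof}

\section{Combinatorial tools}\label{sec:tools}

A sequence is \emph{recurrent} if each of its prefixes occurs again later in the sequence. The next lemma is the tableau lemma of Branner--Hubbard and Yoccoz \cite{BrH,Hu}. We follow Milnor's argument \cite{Mi2}, written in terms of words.

Let $e_1e_2\cdots$ be a recurrent, non-periodic sequence in any alphabet, and put $u_n=e_1\cdots e_n$. For $n\ge1$, let $\tau(n)$ be the largest $m<n$ such that $u_n$ ends with $u_m$. Call $n$ a \emph{child} of $m$ if $\tau(n)=m$ and $\tau(n+1)=m+1$. In that case $e_{n+1}=e_{m+1}$. A descendant $n$ of $0$ has \emph{generation} $j(n)$, the number of child steps from $0$ to $n$.

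\begin{lem}\label{lem:tableau}
The sum of $2^{-j(n)}$ over the descendants $n$ of $0$ is infinite.
\end{lem}

\begin{proof}
We have $\tau(1)=0$ and $\tau(n+1)\le\tau(n)+1$, and $\tau$ is unbounded by recurrence. So every $m$ has a child. It has a second child if $\tau$ takes a value $\le m$ after the first one. Call $m$ \emph{excellent} if every occurrence of $u_m$ is followed by $e_{m+1}$. A child of an excellent number is clearly excellent.

\emph{An only child is excellent.} Let $n$ be a child of $m$ that is not excellent. Take the least $M$ such that $u_M$ ends with $u_n$ and $e_{M+1}\ne e_{n+1}$. Then $M>n$. Suppose that $\tau(M+1)=l+1\ge1$. Then $u_M$ ends with $u_l$, and $e_{l+1}=e_{M+1}$. The minimality of $M$ gives $l<n$. So $u_n$ ends with $u_l$, and $l\le m$. Also $l\ne m$, since $e_{m+1}=e_{n+1}\ne e_{M+1}$. Thus $\tau(M+1)\le m$ in all cases, and $m$ has another child.

\emph{An excellent $m$ has two children.} Let $n$ be its first child, and put $p=n-m$. The word $u_{n+1}$ has period $p$. Let $M>n$ be the largest integer such that $u_M$ has period $p$. Suppose that $\tau(M+1)=l+1>m$, so that $u_{l+1}$ occurs at offset $M-l$. This offset is not a multiple of $p$, for otherwise $e_{M+1}=e_{l+1}=e_{M+1-p}$. By periodicity, $u_m$ then occurs at some offset $k$ with $0<k<p$. By excellence it is followed by $e_{m+1}$, so $\tau(k+m+1)>m$. This gives a child of $m$ smaller than $n$, which is impossible. Thus $\tau(M+1)\le m$, and $m$ has a second child.

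So either $0$ and all its descendants have at least two children, or the same holds for some excellent descendant and all of its descendants. In both cases infinitely many generations contribute a definite amount to the sum.
\end{proof}

\begin{prop}\label{prop:nest}
Suppose that the itinerary $\omega$ of $f=f_b$ is recurrent and not periodic. There are critical pieces $V'=P_{N'}\Subset V=P_N$ and an infinite set $\cI$ of positive integers with the following properties.
\begin{enumerate}
\item[(i)] We have $f^k(b)\in V'$ for $k\in\cI$, and distinct elements of $\cI$ differ by at least $N'-N$.
\item[(ii)] If $k\in\cI$, $0<i<k$ and $b\in f^i(C_{N+k})$, then $k-i\in\cI$.
\item[(iii)] The degrees $d_k$ of the maps $f^k:C_{N+k}\to V$ satisfy $\sum_{k\in\cI}1/d_k=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:orbit}, $f^k(b)\in P_n$ if and only if $\omega_1\cdots\omega_n$ occurs in $\omega$ at offset $k$. Take $L$ from Lemma \ref{lem:compact}, and choose a large $N$ with $f^N(b)\in P_L$. Pulling back $P_L\Subset W$ gives $P_{N+L}\Subset P_N$. Let $0=k_0<k_1<\cdots$ be the times at which the orbit of $b$ is in $P_N$. Since $\omega$ is not periodic, $k_1\ge L$ if $N$ is large enough. Put $N'=N+k_1$.

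Apply Lemma \ref{lem:tableau} to the sequence whose $j$th letter is the word $e_j=\omega_{k_{j-1}+1}\cdots\omega_{k_j+N}$. This sequence is recurrent and not periodic. Let $\cI$ be the set of times $k_n$, where $n\ge1$ is a descendant of $0$. For such $n$ we have $e_{n+1}=e_1$. Hence $f^{k_n}(b)\in V'$ and $k_{n+1}=k_n+k_1$, which proves (i).

For $0<i<k_n$, the piece $f^i(C_{N+k_n})$ contains $b$ exactly when $k_n-i=k_m$ for some $m$ such that $u_n$ ends with $u_m$. These $m$ are the nonzero ancestors $\tau(n),\tau^2(n),\dots$ of $n$. This proves (ii). It also shows that $d_{k_n}=2^{j(n)-1}$, which proves (iii).
\end{proof}

\section{Combinatorial Rigidity: General cases}\label{sec:general}

We now prove Theorem \ref{thm:landing}. Let $b_0\in\partial\cC$ be neither captured nor separable, and write $f=f_{b_0}$ and $s=s(b_0)$. Objects without a superscript belong to $f$.

If $f$ is Misiurewicz, then $R_s$ lands at $\co_{b_0}$. This point is a preimage of a repelling fixed point, and its orbit contains no critical point. Such a landing persists, uniformly, under small changes of the parameter \cite[Lem.~B.1]{GM}. So Lemma \ref{lem:hurwitz} applies. From now on we assume that $b_0$ has a non-periodic itinerary $\omega$.

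\subsection{Recurrent case}
Suppose that $\omega$ is recurrent, and take $V'\Subset V$ and $\cI$ from Proposition \ref{prop:nest}. Let $\cN$ be any sufficiently small disk around $b_0$, and call its radius $2\varepsilon$. We show that a tail of $\cR_s$ lies in $\cN$.

By Lemma \ref{lem:motion}, $Y_{N'}$ moves holomorphically over a larger disk. Extend this to a holomorphic motion $h_b$ of $\C$ by S\l odkowski's theorem \cite{Sl}. For some $K$, the maps $h_b$ with $b\in\cN$ are all $K$-quasiconformal. For $k\in\cI$, define
\[
X_k:\cN\to\C,\qquad X_k(b)=h_b^{-1}(f_b^k(b)),
\]
and let $\cP_k$ be the component of $X_k^{-1}(V)$ that contains $b_0$. Choose an escaping parameter $b_1$ with $|b_1-b_0|<\varepsilon$. From now on $k\in\cI$ is so large that $X_k(b_1)\notin V$. By Lemma \ref{lem:qr}, $X_k$ is then $K$-quasiregular, and in particular open. Since $V$ is simply connected, the maximum principle for open maps shows that $\cP_k$ is simply connected.

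Lemma \ref{lem:motion}(ii) therefore applies over $\cP_k$, with $n=N+k$. If $l\in\cI$ and $l<k$, then $N'+l\le N+k$. So for $b\in\cP_k$ the critical point stays in $P_{N'+l}^b$, which $f_b^l$ maps onto $h_b(V')$. Thus
\begin{equation}\label{eq:nested}
X_l(\cP_k)\subset V'\quad\text{for } l,k\in\cI,\ l<k.
\end{equation}
In particular, the sets $\cP_k$ are nested.

Let $\Theta:V\to\D$ be a Riemann map, and put
\[
A=\{\rho_0<|\Theta|<1\},\qquad \gamma_\rho=\{|\Theta|=\rho\}\quad(\rho_0<\rho<1).
\]
Choose $\rho_0$ so close to $1$ that $A$ surrounds $\overline{V'}$ and every $\gamma_\rho$ contains a point of potential greater than $3^{-N-1}$. This is possible because $\partial V$ contains an equipotential arc of potential $3^{-N}$. Put
\[
A_k=C_{N+k}\cap f^{-k}(A),\qquad \cA_k=\cP_k\cap X_k^{-1}(A).
\]
By Proposition \ref{prop:nest}, the critical values of $f^k:C_{N+k}\to V$ lie in $V'$. So $A_k$ is an annulus of modulus $\Mod(A)/d_k$. By \eqref{eq:nested}, the open sets $\cA_k$ are pairwise disjoint.

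\medskip\noindent
\emph{Step 1: there is a $K$-quasiregular map $\chi_k:\cA_k\to A_k$ such that $f^k\circ\chi_k=X_k$ and}
\begin{equation}\label{eq:band}
\Phi(b)=\phi^\infty_{b_0}(\chi_k(b))
\quad\text{whenever $\chi_k(b)$ has potential $>3^{-N-k-1}$.}
\end{equation}

Let $b\in\cP_k$. By Proposition \ref{prop:nest}(ii), the critical values of $f_b^k:C_{N+k}^b\to h_b(V)$ are among the points $f_b^l(b)$ with $l\in\cI$ and $l<k$. By \eqref{eq:nested} they lie in $h_b(V')$, so this map is unbranched over $h_b(A)$. Hence the motion of $A$ lifts to a holomorphic motion $\hat h_b$ of $A_k$ over $\cP_k$, whose image is the preimage of $h_b(A)$ in $C_{N+k}^b$. For $b\in\cA_k$ this image contains $\co_b$, and we put $\chi_k(b)=\hat h_b^{-1}(\co_b)$. Then $f^k\circ\chi_k=X_k$, so $\chi_k$ is $K$-quasiregular.

Let $z\in A_k$ have potential greater than $3^{-N-k-1}$. Then $f(z)$ has potential greater than $3^{-N-k}$. By Lemma \ref{lem:motion}(ii) and uniqueness of lifts, $f_b(\hat h_b(z))$ has the same B\"ottcher coordinate for all $b\in\cP_k$. The point $\hat h_b(z)$ lies in the non-critical sector of depth $1$, on which $f_b$ is conformal. So it lies on an external ray, with angle and potential independent of $b$. This proves \eqref{eq:band}.

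\medskip\noindent
\emph{Step 2: we have $\cP_k\Subset\cN$ for all large $k$.}

Suppose not. Then no $\cP_k$ is relatively compact in $\cN$. Fix $k$, and let $\gamma_\rho$ be a level curve that contains no branch value of $X_k$. This excludes only countably many $\rho$. We have $X_k(b_0)\in V'$ and $X_k(b_1)\notin V$. So there is a first point $p$ on the segment from $b_0$ to $b_1$ with $X_k(p)\in\gamma_\rho$. Let $\ell_\rho\subset\cA_k$ be the component of $X_k^{-1}(\gamma_\rho)$ through $p$. It is either a Jordan curve or an open arc whose ends tend to $\partial\cN$.

Suppose that $\ell_\rho$ is a Jordan curve. By the maximum principle, $X_k$ maps its inside into the inside of $\gamma_\rho$. Near $p$ only one side of $\ell_\rho$ is mapped there, so the segment $[b_0,p)$ lies inside $\ell_\rho$. By \eqref{eq:nested}, the connected sets $\cP_{k'}$ with $k'>k$ miss $\ell_\rho$. They contain $b_0$, so they lie inside $\ell_\rho$, contrary to our assumption.

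Hence $\ell_\rho$ is an open arc, and its length is at least $\varepsilon$. The map $\chi_k$ sends it, by a local homeomorphism, into the Jordan curve $A_k\cap f^{-k}(\gamma_\rho)$. This curve contains a point of potential greater than $3^{-N-k-1}$. By \eqref{eq:band} and the injectivity of $\Phi$, that point has at most one preimage under $\chi_k$. Therefore $\chi_k(\ell_\rho)$ runs at most twice around the curve.

Let $\Lambda_k$ be the family of these arcs $\ell_\rho$, and let $M$ denote the modulus of a curve family. The curves $A_k\cap f^{-k}(\gamma_\rho)$ are the concentric circles of $A_k$. Thus twice any admissible metric for $\chi_k\Lambda_k$ is admissible for almost all of these circles, and $M(\chi_k\Lambda_k)\ge\Mod(A_k)/4$. Poletsky's inequality \cite[Thm.~II.8.1]{Ri} states that $M(\chi\Lambda)\le K\,M(\Lambda)$ for a $K$-quasiregular map $\chi$ and any curve family $\Lambda$. Using the metric $|db|/\varepsilon$ on $\cA_k$, we obtain
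\[
\frac{\Mod(A)}{4d_k}\le M(\chi_k\Lambda_k)\le K\,M(\Lambda_k)\le\frac{K\area(\cA_k)}{\varepsilon^2}.
\]
The sets $\cA_k$ are disjoint, so the right side has sum at most $4\pi K$. This contradicts Proposition \ref{prop:nest}(iii).

\medskip\noindent
\emph{Step 3: a tail of $\cR_s$ lies in $\cN$.}

Fix $k$ with $\cP_k\Subset\cN$, and put $n=N+k$ and $n'=N'+k$. Then $X_k:\cP_k\to V$ is proper. Hence $\chi_k:\cA_k\to A_k$ is proper and open, and therefore onto.

We claim that $R_s$ enters $C_n$. Let $m\ge n'$. By Lemma \ref{lem:orbit}, the piece $C_m\subset C_{n'}$ adjoins the ray of angle $s_m$. So the rays with angles slightly greater than $s_m$ meet $C_{n'}$, and they lie in $C_{n'}$ at all potentials below $3^{-n'}$. Letting $m\to\infty$, we see that $R_s$ meets $\overline{C_{n'}}$. We have $C_{n'}\Subset C_n$, because $V'\Subset V$. Hence $R_s$ lies in $C_n$ at all potentials below $3^{-n}$, and $3^ns\not\equiv0\pmod 1$.

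A point of $R_s$ with potential slightly less than $3^{-n}$ lies in $A_k$. Since $\chi_k$ is onto, \eqref{eq:band} shows that $\cP_k$ contains a point of $\cR_s$. Follow $\cR_s$ from this point toward smaller potentials. As long as $b\in\cN$, the point $f_b^n(b)$ lies on the ray of angle $3^ns\ne0$, at a potential less than $1$. So it is not in $Y_0^b$, and $X_k(b)\notin\partial V$. Thus the parameter ray never reaches $\partial\cP_k$. As $\cN$ was arbitrarily small, $\cR_s$ lands at $b_0$. \qed

\subsection{Non-recurrent case}
Suppose that the prefix of $\omega$ of some length $N\ge1$ never occurs again. By Lemma \ref{lem:orbit}, the sector $S_{w_k}$ of depth $N$ that contains $f^k(\co_{b_0})$ is non-critical for every $k\ge0$. Let $\cN$ be a small disk around $b_0$ over which $Y_N$ moves holomorphically, and extend the motion to $\C$. For $b\in\cN$, put
\[
E_n^b=\{z:\ g_b(z)<3^{-n}\ \text{ and }\ f_b^k(z)\in S^b_{w_k}\ \text{ for } 0\le k\le n\}.
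\]
These sets are nested. By \eqref{eq:markov}, $f_b^n$ maps $E_n^b$ conformally onto the domain $S_{w_n}^b\cap\{g_b<1\}$. So the motion lifts to a holomorphic motion of $E_n^b$ over the whole of $\cN$, for every $n$.

\medskip\noindent
\emph{Step 1: if $b\in\cN$ is escaping, then $\diam E_n^b\to0$.}

The component of $\{g_b<g_b(b)\}$ containing $D_b$ gives a quadratic-like restriction of $f_b$. Its filled Julia set $K^*$ is the component of $K(f_b)$ that contains $0$. By the Straightening Theorem \cite{DH2}, there is a homeomorphism $\xi$ of $\C$ that conjugates $q$ on $K(q)$ to $f_b$ on $K^*$.

The nested intersection $Z=\bigcap_n\overline{E_n^b}$ is a continuum in $K(f_b)$. We claim that $Z\subset K^*$. The bounded part $\Gamma_N^b\cap K(f_b)$ is connected and contains $0$, so it lies in $K^*$. Hence $f_b^n(\overline{E_n^b})$ meets $K^*$. The other component of $f_b^{-1}(K^*)$ misses $\Gamma^b_N$ and meets $(\Gamma'_{N-1})^b$, so it lies in the open critical sector. The first $n$ iterates of $\overline{E_n^b}$ avoid that sector. Pulling back step by step, we see that $\overline{E_n^b}$ meets $K^*$. So $Z$ meets $K^*$, and the claim follows.

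The set $\xi^{-1}(\Gamma_1^b)$ consists of the spine of $q$ and two arcs outside $K(q)$, which land at the two ends of the spine. Only one external ray lands at each end. So the two arcs are homotopic to these rays in $\C\setminus K(q)$, and they divide $K(q)$ in the same way. Each iterate of $Z$ misses $D_b$ and lies in the closure of one sector of depth $1$. Therefore each iterate of $\xi^{-1}(Z)$ lies in $J_0$ or in $J_1$. By Corollary \ref{cor:countable}, the continuum $Z$ is countable, so it is a point.

\medskip\noindent
\emph{Step 2: the ray $\cR_s$ lands at $b_0$.}

The sets $E_n^b$ are uniformly bounded, say with diameters less than $R$. For two distinct moving points $z(b),z'(b)\in E_n^b$, the function $\log\big(R/|z(b)-z'(b)|\big)$ is positive and harmonic on $\cN$. Since $b_0\in\partial\cC$, the disk $\cN$ contains an escaping parameter. Step 1 and Harnack's inequality now give $\diam E_n^b\to0$, locally uniformly on $\cN$.

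For every $k$, the angle $3^ks$ lies in the closed angular interval of $S_{w_k}$. So for $b\in\cN$, no iterate of the ray $R_s(f_b)$ enters the critical sector. This ray is therefore unbroken, and its point $z_r(b)$ of potential $r$ lies in $\overline{E_n^b}$ when $r<3^{-n}$. Hence $z_r$ converges locally uniformly as $r\to0$. The limit at $b_0$ is $\co_{b_0}$, because $\co_{b_0}\in E_n^{b_0}$ for all $n$. Lemma \ref{lem:hurwitz} applies, and the proof of Theorem \ref{thm:landing} is complete. \qed

\section{Rigidity in the Parameter Plane}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the two maps are captured, apply Proposition \ref{prop:captured}. Otherwise choose the signs of $b$ and $b'$ as in Definition \ref{def:eq2}, which does not change the conformal conjugacy classes. By Theorem \ref{thm:landing}, the parameter ray of angle $s(b)=s(b')$ lands both at $b$ and at $b'$. Hence $b=b'$.
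\end{proof}

\end{document}
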